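# Hamiltonian handleslides without perturbation, and the classification of Heegaard tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perutz realised a handleslide by a Lagrangian isotopy of Heegaard tori in $\mathrm{Sym}^g\Sigma$, Hamiltonian under an area condition, for symplectic classes $\eta+\lambda\theta$ with $\lambda>0$. He left the case $\lambda=0$ open. We settle it, together with every negative $\lambda$ for which the class is Kähler. We also prove a converse: away from a basepoint divisor, two Heegaard tori are Lagrangian isotopic if and only if they define the same handlebody. For such tori we determine exactly when a Hamiltonian isotopy exists.

## 1. Introduction

Let $(\Sigma,j)$ be a closed connected Riemann surface of genus $g$, and let $X=\mathrm{Sym}^n\Sigma$, with complex structure $J$. Unless stated otherwise, $n=g\ge2$. Let $\Delta$ be the diagonal. For $z\in\Sigma$ put
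$$X_z=z+\mathrm{Sym}^{n-1}\Sigma,\qquad M=X\setminus X_z.$$
Let $\eta$ be the class dual to $X_z$, let $\theta$ be the pullback of the theta class of the Jacobian, and put $a_\lambda=\eta+\lambda\theta$.

An $n$-tuple $\alpha$ of disjoint circles gives a torus $T_\alpha=\alpha_1\times\dots\times\alpha_n\subset X$. A *cut system* is a $g$-tuple of disjoint, homologically independent circles. It determines a handlebody bounded by $\Sigma$ and spans a lattice $\Lambda\cong H_1(T_\alpha)$ in $H_1(\Sigma)$. Two cut systems define the *same handlebody* if each bounds discs in the handlebody of the other.

### Previous results

Ozsváth and Szabó [OS] proved that handleslides preserve Heegaard Floer homology. Perutz [P, Proposition 1.1 and Theorem 1.2] constructed, for small $|\lambda|$, forms in the class $a_\lambda$ making the two tori of a handleslide Lagrangian. For $\lambda>0$ he showed that the tori are Lagrangian isotopic, and Hamiltonian isotopic under an area condition. He asked whether a Hamiltonian isotopy exists for $\lambda=0$. This is the class of the smoothed product form, and the only $a_\lambda$ that is exact on $M$.

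I know of no later improvement. The construction of the related Lagrangian correspondences also requires a non-exact perturbation [A, §6.1], and Perutz's theorem is the one used in [AM].

### New results

For a 2-form $\sigma$ on $\Sigma$, let $\hat\sigma$ be the current on $X$ induced by $\sum_k\mathrm{pr}_k^*\sigma$ on $\Sigma^n$. Let $\sigma$ be an area form of total area $1+(2g-1)\lambda$. Call a Kähler form in the class $a_\lambda$ *$\sigma$-standard* for $(\alpha,\beta)$ if it equals
$$\hat\sigma-\tfrac\lambda2[\Delta]+dd^cf,\qquad f\in L^1,\quad f=0\text{ near }T_\alpha\cup T_\beta .$$
For $\lambda=0$ the definition makes sense for all $n$ and $g$, and includes the smoothed product forms of [P, §7].

Suppose that cut systems $\alpha,\beta\subset\Sigma\setminus z$ span the same lattice $\Lambda$. Write $c\in\Lambda$ as a combination $c_\alpha$ of the $\alpha_i$, and as a combination $c_\beta$ of the $\beta_i$. Let $P_c$ be a 2-chain in $\Sigma\setminus z$ with boundary $c_\beta-c_\alpha$. Its Euler measure is
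$$e(P_c)=\mathrm{rot}(c_\beta)-\mathrm{rot}(c_\alpha),$$
with rotation numbers taken relative to a nowhere zero vector field on $\Sigma\setminus z$. The *flux* of a Lagrangian isotopy assigns to $c$ the area of the cylinder swept out by a loop of class $c$.

**Theorem A.** Let $\alpha,\beta$ be any cut systems in $\Sigma\setminus z$. There is $\lambda_0>0$ with the following property. Let $\lambda<\lambda_0$, and let $\omega$ be any symplectic form in the class $a_\lambda$ that tames $J$ and makes $T_\alpha$ and $T_\beta$ Lagrangian.

**(a)** The tori are Lagrangian isotopic in $M$ if and only if $\alpha$ and $\beta$ define the same handlebody.

In that case all Lagrangian isotopies in $M$ from $T_\alpha$ to $T_\beta$ have the same flux $F\in\mathrm{Hom}(\Lambda,\mathbb R)$, and:

**(b)** The tori are related by a Hamiltonian isotopy compactly supported in $M$ if and only if $F=0$.

**(c)** They are Hamiltonian isotopic in $X$ if and only if $F\in(1+\lambda)\mathrm{Hom}(\Lambda,\mathbb Z)$.

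**(d)** If $\omega$ is $\sigma$-standard, then $F(c)=\int_{P_c}\sigma+\lambda e(P_c)$.

Standard forms exist for all $\lambda\in(-1/g^2,\lambda_0)$. The lower bound is sharp: for $\lambda\le-1/g^2$ no form in $a_\lambda$ tames $J$.

In Perutz's configuration [P, Figure 1], the old and new circles cut out a bigon $D$ and an annular region $A$. Take $z\notin A\cup D$. The chains $P_c$ are the multiples of $A-D$, and $e(A-D)=-1$. This gives:

**Corollary.** For a $\sigma$-standard form with $-1/g^2<\lambda<\lambda_0$, the two tori of this handleslide are Hamiltonian isotopic in $M$ if and only if $\int_D\sigma=\int_A\sigma-\lambda$. In particular, Perutz's question for $\lambda=0$ has a positive answer.

For $\lambda\neq0$ this formula differs from the one printed in [P], whose computation uses $[\Delta]=\eta-\theta$ in place of (1) below.

At $\lambda=0$ we can also treat any number of circles and basepoints, as in link Floer homology.

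**Theorem B.** Let $g\ge0$ and $n\ge2$, and let $Z\subset\Sigma$ be finite. Let $\alpha$ be an $n$-tuple of disjoint circles in $\Sigma\setminus Z$ such that each component of $\Sigma\setminus\alpha$ meets $Z$. Let $\beta$ be obtained from $\alpha$ by isotopies and handleslides in $\Sigma\setminus Z$, and let $\omega$ be $\sigma$-standard with $\lambda=0$.

Then $T_\alpha$ and $T_\beta$ are related by a Hamiltonian isotopy compactly supported in $\mathrm{Sym}^n(\Sigma\setminus Z)$ if and only if $\int_P\sigma=0$ for every 2-chain $P$ in $\Sigma\setminus Z$ whose boundary is a combination of the $\alpha_i$ and $\beta_i$.

The threshold $\lambda_0$ depends on $j$ and the curves, like the threshold in [P, Proposition 1.1]. We do not claim the product form of the isotopy in [P, Theorem 1.2(3)]. Our isotopies instead avoid the basepoint divisors.

### Method

We join the two tori of a handleslide by explicit level sets of sums of harmonic measures (§3). Each level set is Lagrangian for *some* Kähler form in the required class, after stretching $j$ when $\lambda<0$ (§4). Convexity and Moser's argument then give an isotopy for the prescribed form (§5).

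The level sets are suggested by the classical real structure on the Jacobian of a Schottky double [Fa, Chapter VI]. The gluing of potentials is in the spirit of [R] and [DS]. The converse in (a) rests on a theorem of Alishahi and Lipshitz [AL], which sharpens a result of Ni.

## 2. Currents and Kähler forms

We use the standard isomorphism $H_1(\mathrm{Sym}^nS)\cong H_1(S)$ for connected surfaces $S$. For $n=g$ we have [Ma, ACGH]
$$c_1(X)=\eta-\theta,\qquad[\Delta]=2\big((2g-1)\eta-\theta\big).\tag{1}$$
On the holomorphic curve $\{g\cdot x:x\in\Sigma\}$, the classes $\eta$ and $\theta$ have degrees $g$ and $g^3$. So a taming form in $a_\lambda$ requires $\lambda>-1/g^2$.

Put $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$. For a function $u$ on an open set $U\subset\Sigma$, define
$$\hat u(x_1+\dots+x_n)=\sum_k u(x_k)\quad\text{on }\mathrm{Sym}^nU.$$
If $u$ is continuous, holomorphic, harmonic or subharmonic, then $\hat u$ is respectively continuous, holomorphic, pluriharmonic or plurisubharmonic (psh).

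Locally $\sigma=dd^cu$ and $\hat\sigma=dd^c\hat u$. Thus $\hat\sigma$ has continuous potentials, has class $(\int\sigma)\eta$, and is positive if $\sigma\geq0$. If $\sigma>0$, then $\hat\sigma$ dominates a Hermitian form, as one sees on $\Sigma^n$. Likewise, a holomorphic or harmonic 1-form $\nu$ on $\Sigma$ induces a smooth closed 1-form $\hat\nu$ on $X$.

**Lemma 1.** Let $S$ be a closed $(1,1)$-current on $X$ that dominates a Hermitian form and is smooth near a compact set $N$. Suppose that either

1. its local potentials are continuous, or
2. they are continuous as maps to $[-\infty,\infty)$, and $[S]$ is a Kähler class.

Then there is a Kähler form $S+dd^cf$ with $f\in L^1$ vanishing near $N$.

*Proof.* Case 1 is Richberg's smoothing theorem [R], in the relative form of [P, Lemma 7.5], which follows Varouchas.

In case 2, write $S=\kappa+dd^c\varphi\ge\epsilon\kappa$ with $\kappa$ Kähler and $0<\epsilon<1$. For large $C$, the current $\kappa+dd^c\max(\varphi,-C)$ equals $S$ near $N$. It dominates $\epsilon\kappa$ and has continuous potentials, so case 1 applies. ∎

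Take a basis of holomorphic 1-forms with $i\int\nu_k\wedge\bar\nu_l=\delta_{kl}$, and put
$$B=i\sum_k\nu_k\wedge\bar\nu_k,\qquad\Theta=i\sum_k\hat\nu_k\wedge\overline{\hat\nu_k}.$$
Then $\int B=g$, and $\Theta\ge0$ represents $\theta$. The Cauchy–Schwarz inequality on $\Sigma^g$ gives $g\hat B-\Theta\ge0$. This is an analytic form of the known nefness of $g^2\eta-\theta$ [Pa]. For $\lambda>-1/g^2$ define
$$(R_\lambda,b_\lambda)=\begin{cases}\big(|\lambda|(g\hat B-\Theta),\ 1+g^2\lambda\big),&\lambda\le0,\\(\lambda\Theta,\ 1),&\lambda\ge0.\end{cases}$$
Then $R_\lambda$ is a closed positive current with continuous potentials, and
$$a_\lambda=[R_\lambda]+b_\lambda\eta,\qquad b_\lambda>0.\tag{2}$$

**Lemma 2.**

1. For $-1/g^2<\lambda\le0$, the class $a_\lambda$ is Kähler, and $\sigma$-standard forms exist for all $\alpha,\beta$ and all $\sigma$ of area $1+(2g-1)\lambda$. For $\lambda=0$ this holds for all $n$ and $g$.
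2. Let $\sigma$ have area 1, and let $\sigma_1$ be any 2-form with integral $2g-1$. For small $|\epsilon|$ there is a $(\sigma+\epsilon\sigma_1)$-standard form in $a_\epsilon$.

*Proof.* (1) Take an area form $\sigma'$ of area $b_\lambda$. Lemma 1 applied to $R_\lambda+\hat\sigma'$ shows that $a_\lambda$ is Kähler. Now apply case 2 of Lemma 1 to $\hat\sigma+\frac{|\lambda|}2[\Delta]$, with $N=T_\alpha\cup T_\beta$.

(2) By (1), $\hat\sigma_1-\frac12[\Delta]=\Theta+dd^cw$ with $w$ smooth off $\Delta$. Let $\chi$ be a cutoff equal to 1 near $\Delta$ and to 0 near the tori. Then $\hat\sigma_1-\frac12[\Delta]-dd^c(\chi w)$ is smooth. Add $\epsilon$ times this form to a $\sigma$-standard form. ∎

## 3. An explicit path of tori

Let $\Pi\subset\Sigma$ be a compact pair of pants with real-analytic boundary circles $\gamma_0,\gamma_1,\gamma_2$. Let $h_i$ be the harmonic function on $\Pi$ equal to 1 on $\gamma_i$ and to 0 on the other two circles. By reflection the $h_i$ extend harmonically to a neighbourhood of $\Pi$, and $h_0+h_1+h_2=1$. By Hopf's lemma, the outward normal derivative of $h_i$ is positive on $\gamma_i$ and negative on the other circles.

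For $0\le t\le1$ define
$$N_t=\{x+y\in\mathrm{Sym}^2\Pi:\ h_1(x)+h_1(y)=t,\quad h_2(x)+h_2(y)=1\}.$$
On $N_t$ we have $(\hat h_0,\hat h_1,\hat h_2)=(1-t,t,1)$.

**Proposition 3.** The forms $\partial\hat h_1,\partial\hat h_2$ are complex linearly independent along each $N_t$. The $N_t$ form a smooth isotopy from $N_0=\gamma_0\times\gamma_2$ to $N_1=\gamma_1\times\gamma_2$.

*Proof.* The forms $\partial h_1,\partial h_2$ extend holomorphically to the double of $\Pi$, which has genus 2. On $\partial\Pi$ their ratio $q=\partial h_1/\partial h_2$ is the ratio of the normal derivatives. The signs above, together with $\sum h_i=1$, give
$$q>0\ \text{ on }\gamma_0,\qquad q<-1\ \text{ on }\gamma_1,\qquad-1<q<0\ \text{ on }\gamma_2.$$
In particular the two forms are a basis. So $q$ is the hyperelliptic map of degree 2, and its fibres are the canonical divisors.

The sets $I_i=q(\gamma_i)$ are disjoint nondegenerate compact intervals. An interior point of $I_i$ has at least two preimages on $\gamma_i$, and an endpoint is the image of a critical point on $\gamma_i$. Hence $q^{-1}(I_i)=\gamma_i$. Each open half of the double therefore maps properly, and so surjectively, to the connected surface $\mathbb P^1\setminus\bigcup I_i$. It follows that a canonical divisor contained in $\Pi$ lies on a single circle $\gamma_i$. Such a divisor has $\hat h_i=2$, so it lies in no $N_t$.

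For a holomorphic form $\nu$, the covector $\hat\nu$ vanishes at $x+y$ exactly when $\mathrm{div}\,\nu\ge x+y$. This is clear for $x\ne y$. For $x=y$, write $\nu=(c_0+c_1w+\cdots)dw$ in a coordinate centred at $x$. In elementary symmetric coordinates, $\hat\nu=c_0\,de_1-c_1\,de_2$ at $2x$. This proves the independence.

At a point of $N_1$ we have $\hat h_0=0$, so both points lie on $\gamma_1\cup\gamma_2$. The equation $\hat h_2=1$ puts one on each circle. Thus $N_1=\gamma_1\times\gamma_2$, and similarly $N_0=\gamma_0\times\gamma_2$.

The map $H=(\hat h_1,\hat h_2)$ is a submersion on a neighbourhood $O\subset\mathrm{Sym}^2\Sigma$ of the compact set $N=\bigcup_tN_t$. We claim that $N$ is open in the manifold with boundary $O\cap H^{-1}([0,1]\times\{1\})$.

First let $0<t<1$. If $x+y\in N_t$ and $x\in\gamma_i$, then $\hat h_i\ge1$, so $i=2$. Then $h_2(y)=0$, so $y\in\gamma_0\cup\gamma_1$ and $t\in\{0,1\}$, a contradiction. Hence $N_t\subset\mathrm{Sym}^2(\mathrm{int}\,\Pi)$, and the claim holds at these points.

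Near $N_1$, let $r$ and $s$ be the signed inward distances of $x$ from $\gamma_1$ and of $y$ from $\gamma_2$. By Hopf's lemma, the equation $h_2(x)=1-h_2(y)$ forces $r$ and $s$ to have the same sign. The inequality $h_0(x)+h_0(y)=1-t\ge0$ then forces $r,s\ge0$, so $x,y\in\Pi$. The argument near $N_0$ is symmetric.

So $N$ is a compact manifold with boundary that submerses onto $[0,1]$. Ehresmann's theorem finishes the proof. ∎

## 4. Making each torus Lagrangian

Let $\gamma_3,\dots,\gamma_n$ be real-analytic circles, disjoint from each other and from $\Pi$. Suppose that $z\notin K:=\Pi\cup\gamma_3\cup\dots\cup\gamma_n$. Put
$$L_t=N_t\times\gamma_3\times\dots\times\gamma_n\subset X.$$

Let $K'\subset\Sigma\setminus z$ be a small compact neighbourhood of $K$ with real-analytic boundary, consisting of a pair of pants and $n-2$ annuli. Outside $K'$ choose disjoint conformal collars of its boundary circles, avoiding $z$, with flat metrics $dx^2+dy^2$, $x\in S^1$. Let $j_\ell$, for $\ell\ge0$, be the complex structure obtained by replacing these metrics with $dx^2+(1+\ell p(y))^2dy^2$, where $p\geq0$ is a nonzero bump function. Then $j_0=j$, each $j_\ell$ equals $j$ on $K'$, and the collars become arbitrarily long.

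**Proposition 4.**

1. For all $n\geq2$ and $g\ge0$, each $L_t$ is Lagrangian for some Kähler form in the class $\eta$ on $X$.
2. Suppose that $(\gamma_1,\dots,\gamma_g)$ is a cut system and $\lambda>-1/g^2$. For all large $\ell$, each $L_t$ is Lagrangian for some Kähler form in the class $a_\lambda$ on $\mathrm{Sym}^g(\Sigma,j_\ell)$.

*Proof.* In case 1 put $(R,b)=(0,1)$ and $\ell=0$. In case 2 let $(R,b)=(R_\lambda,b_\lambda)$, formed using $j_\ell$.

*Step 1: a local potential.* For $k\ge3$, let $h_k$ be a harmonic defining function for $\gamma_k$ on its annulus. Extend all the $h_k$ by zero to the other components of $K'$. The function $\psi=\sum_{k=1}^n(\hat h_k)^2$ is smooth and psh on $\mathrm{Sym}^n(\mathrm{int}\,K')$, with
$$dd^c\psi=2\sum_k d\hat h_k\wedge d^c\hat h_k .$$
By Proposition 3 this form is Kähler near $L_t$. It vanishes on $L_t$, because each $\hat h_k$ is constant there.

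Fix the following data, all independent of $\ell$:

- an open set $U$ with $K\subset U\Subset\mathrm{int}\,K'$;
- a smooth function $\chi:\Sigma\to[-1,0]$, equal to 0 near $K$ and to $-1$ outside a compact subset of $U$;
- a nonzero 2-form $\tau\ge0$, compactly supported in $U\setminus K$, with $dd^c\chi\ge-\tau$;
- a number $\epsilon>0$ with $6\epsilon\int\tau<b$.

Rescale $\psi$ so that $|\psi|\le\epsilon$ on $\mathrm{Sym}^nU$.

*Step 2: for large $\ell$, we have $R=dd^c\rho$ on $\mathrm{Sym}^nU$ with $\rho$ continuous and $|\rho|\le\epsilon$.* In case 1 take $\rho=0$.

In case 2, choose the orthonormal basis $\nu_k$ for $j_\ell$ to have real periods on $\gamma_1,\dots,\gamma_g$. This is possible because, by Riemann's bilinear relations, the basis dual to these circles has a real Gram matrix. Then $\mathrm{Im}\,\nu_k=dy_k$ on $K'$, where $y_k$ is harmonic and vanishes at a fixed interior point of each component. Since $i\nu_k\wedge\bar\nu_k=dd^c(y_k^2)$, we may take
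$$\rho=|\lambda|\sum_k\Big(g\,\widehat{y_k^2}-(\hat y_k)^2\Big)\ \ (\lambda\le0),\qquad\rho=\lambda\sum_k(\hat y_k)^2\ \ (\lambda\ge0).$$

As $\ell\to\infty$, each component of $K'$, together with its collars, exhausts a punctured sphere. The $\nu_k$ have $L^2$ norm 1, so they form a normal family. Any limit is an $L^2$ holomorphic 1-form on that punctured sphere. It extends over the punctures, and therefore vanishes. Hence $y_k\to0$ uniformly on $U$, which proves the claim.

*Step 3: gluing.* On $\mathrm{Sym}^nU$ put
$$w=\max\big(\rho,\ \psi+3\epsilon+6\epsilon\hat\chi\big).$$
Near $\mathrm{Sym}^nK$ the second entry is at least $2\epsilon$, so $w=\psi+3\epsilon$ there. If some point of the divisor has $\chi=-1$, the second entry is at most $-2\epsilon$, so $w=\rho$. Thus $w-\rho$ has compact support in $\mathrm{Sym}^nU$. Extend it by zero and define
$$S=R+dd^c(w-\rho)+6\epsilon\hat\tau .$$
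Both entries of the maximum have $dd^c\ge-6\epsilon\hat\tau$, so $w$ does too. Hence $S\ge0$. This current has continuous potentials and equals $dd^c\psi$ near $L_t$.

*Step 4: strict positivity.* Let $\kappa$ be a Kähler form in the class $\eta$. Since $L_t$ misses $X_z$, we have $\kappa|_{L_t}=d\zeta$ for some 1-form $\zeta$. Since $L_t$ is totally real, there is a smooth function $f$, supported in any given neighbourhood of $L_t$, with $d^cf|_{L_t}=-\zeta$. Indeed, take $f=0$ on $L_t$ and prescribe $df$ on $J(TL_t)$.

Choose the support of $f$ inside the open set where $S$ is a Kähler form. For small $\delta>0$, the current
$$S'=S+\delta(\kappa+dd^cf)+s\hat\tau,\qquad s\ge0,$$
dominates a Hermitian form. It is smooth near $L_t$ and vanishes on $L_t$. By (2) and the choice of $\epsilon$, we can choose $s$ so that $[S']=[R]+b\eta$. Now apply Lemma 1. ∎

## 5. Passing to a fixed symplectic form

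An *$a$-path*, for $a\in H^2(X;\mathbb R)$, is a smooth isotopy of tori $L_t\subset X$ together with a smooth family of complex structures $J_{r,t}$, $(r,t)\in[0,1]^2$, such that:

1. $X_z$ is a complex submanifold for every $J_{r,t}$, and $J_{0,t}=J$;
2. for $t$ near 0 or 1, $L_t$ is constant and $J_{r,t}=J$;
3. each $J_{r,t}$ is tamed by a closed form in $a$;
4. each $J_{1,t}$ is tamed by a closed form in $a$ that vanishes on $L_t$.

No continuity is required of the forms in 3 and 4. We call the path *straight* if $J_{r,t}\equiv J$. Paths can be concatenated, and we reparametrise them without comment.

**Proposition 5.** Let $\omega\in a$ tame $J$ and vanish on the two ends of an $a$-path. Then the path is homotopic, with fixed ends, to an $\omega$-Lagrangian isotopy. If the path lies in $M$, so does the isotopy.

*Proof.* We first construct a smooth family of closed forms $\omega_{r,t}\in a$ taming $J_{r,t}$, such that $\omega_{r,t}=\omega$ on the sides $r=0$, $t=0$, $t=1$, and $\omega_{1,t}|_{L_t}=0$.

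Such families exist locally on the square, because taming is an open condition. Near the three named sides, use $\omega$. Near an interior point, use a constant form supplied by condition 3. Near $(1,t_0)$ with $0<t_0<1$, transport a form supplied by condition 4 along an ambient isotopy taking $L_{t_0}$ to $L_t$. All the requirements are convex, so a partition of unity on the square gives a global family.

By Hodge theory choose smooth 1-forms $\zeta_{r,t}$ with $d\zeta_{r,t}=\partial_t\omega_{r,t}$ and $\zeta_{0,t}=0$. We can arrange that the dual vector fields are tangent to $X_z$. To do so, add to $\zeta_{r,t}$ the differential of a function that vanishes on $X_z$ and whose derivative cancels $\zeta_{r,t}$ on the symplectic normal bundle of $X_z$. With a fixed tubular neighbourhood and cutoff, this correction is smooth in the parameters and linear in $\zeta_{r,t}$.

Moser's argument in the variable $t$ now gives diffeomorphisms $G_{r,t}$ preserving $X_z$, with
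$$G_{r,t}^*\omega_{r,t}=\omega,\qquad G_{0,t}=G_{r,0}=\mathrm{id}.$$
In particular, every $G_{r,1}$ preserves $\omega$. Follow $G_{1,t}^{-1}(L_t)$ as $t$ goes from 0 to 1, and then $G_{r,1}^{-1}(L_1)$ as $r$ goes from 1 to 0. This is an $\omega$-Lagrangian isotopy from $L_0$ to $L_1$. The square $G_{r,t}^{-1}(L_t)$ gives the homotopy. ∎

**Lemma 6.** A straight $\eta$-path starting at the torus of a cut system is a straight $a_\lambda$-path for all small $|\lambda|$.

*Proof.* The partition of unity argument above gives a smooth family of taming forms $\omega_t\in\eta$ vanishing on $L_t$. The class $\theta$ restricts to zero on $L_0$, because the circles of a cut system are disjoint. Choose a closed representative of $\theta$ that vanishes on $L_0$. Transport it by an ambient isotopy to get forms $\tau_t$ vanishing on $L_t$. By compactness, all the forms $\omega_t+\lambda\tau_t$ tame $J$ for small $|\lambda|$. ∎

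**Proposition 7.** Suppose that $\alpha,\beta\subset\Sigma\setminus z$ define the same handlebody. There is $\lambda_0>0$ such that, for every $\lambda\in(-1/g^2,\lambda_0)$, some $a_\lambda$-path in $M$ joins $T_\alpha$ to $T_\beta$.

*Proof.* The cut systems are related by finitely many isotopies and handleslides in $\Sigma\setminus z$ [OS, Proposition 2.4 and the proof of Proposition 7.1]. After further small isotopies, the circles in each handleslide are real-analytic.

By Lemma 2, an isotopy of cut systems gives a straight $a_\lambda$-path for $-1/g^2<\lambda\le0$. By Propositions 3 and 4(1), a handleslide gives a straight $\eta$-path. This proves the case $\lambda=0$, and Lemma 6 then covers small positive $\lambda$.

It remains to treat one handleslide when $-1/g^2<\lambda<0$. Choose $\ell_*$ as in Proposition 4(2). The structures $j_\ell$ have local holomorphic coordinates that depend smoothly on $\ell$, namely $x+i\int_0^y(1+\ell p)$ on the collars. So the manifolds $\mathrm{Sym}^g(\Sigma,j_\ell)$ form a smooth family over $[0,\ell_*]$. The divisors $X_z$ and the product tori $L_0,L_1$ form smooth subfamilies. Trivialise the family, preserving $X_z$, to obtain complex structures $J_\ell$ on $X$ with $J_0=J$.

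Now proceed in three stages:

1. increase $\ell$ from 0 to $\ell_*$, using the product torus $L_0$;
2. at $\ell_*$, follow $L_t$ from $L_0$ to $L_1$;
3. decrease $\ell$ to 0, using the product torus $L_1$.

Let $\ell(t)$ be the value of $\ell$ along the whole path, and set $J_{r,t}=J_{r\ell(t)}$. Lemma 2 holds for every complex structure on $\Sigma$. It gives condition 3 everywhere, and condition 4 in the first and third stages. Proposition 4(2) gives condition 4 in the second stage. ∎

Propositions 5 and 7 prove the "if" part of Theorem A(a).

## 6. Flux: proof of Theorem A(b)–(d)

**Isotopies with zero flux.** Let $L_t$ be a Lagrangian isotopy starting at $T_\alpha$ with total flux zero. Choose closed 1-forms $\xi_1,\dots,\xi_g$ on $X$ that restrict to a basis of $H^1(T_\alpha;\mathbb R)$. As in Proposition 5, correct them by exact forms so that their symplectic flows $\phi^i_s$ preserve $X_z$. Choose signs so that $\phi^i_s$ contributes flux $s[\xi_i]$.

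Write the flux of $L_t$ up to time $t$ as $\sum_iF_i(t)[\xi_i]$. The isotopy
$$\phi^1_{-F_1(t)}\circ\dots\circ\phi^g_{-F_g(t)}(L_t)$$
has the same ends and has zero flux up to every time. It is therefore induced by a Hamiltonian supported near its trace. If $L_t\subset M$, the Hamiltonian can be taken compactly supported in $M$.

**Loops.** Consider a Lagrangian loop based at $T_\alpha$. It acts trivially on $H_1(T_\alpha)$, because this group injects into $H_1(X)$. So the cylinder swept out by $c\in\Lambda$ closes up, by a homotopy in $T_\alpha$, to a torus $C_c$. Over this torus $TX$ has a Lagrangian subbundle, so $c_1(C_c)=0$. By (1), $\theta(C_c)=\eta(C_c)$. The flux of the loop is therefore
$$c\longmapsto(1+\lambda)\,X_z\cdot C_c.\tag{3}$$

Loops in $M$ thus have zero flux, so $F$ is well defined. Since Hamiltonian isotopies have zero flux, (b) follows. Formula (3) also gives the "only if" part of (c).

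For the other direction of (c), push $\alpha_i$ once across $z$ by a finger move, and return to $T_\alpha$ inside $M$ using Proposition 7. By Lemmas 2 and 6 this is an $a_\lambda$-path, after decreasing $\lambda_0$ to accommodate these $g$ loops. Proposition 5 turns it into a Lagrangian loop with $X_z\cdot C_{\alpha_k}=\pm\delta_{ik}$. By (3), these loops realise every flux in $(1+\lambda)\mathrm{Hom}(\Lambda,\mathbb Z)$. If $F$ lies in this lattice, we can cancel it by such loops and obtain an isotopy with zero flux. This proves (c).

**The area formula.** Let $\omega$ be $\sigma$-standard, and suppose that $\alpha$ and $\beta$ span the same lattice. Let $C$ be any cylinder in $M$ whose boundary is a loop in $T_\beta$ minus a loop in $T_\alpha$, both of class $c$. Write $\mu(C)$ for its Maslov index. We claim that
$$\int_C\omega=\int_{P_c}\sigma+\lambda e(P_c)-\tfrac\lambda2\mu(C).\tag{4}$$

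Write $\sigma=dd^cu$ on $\Sigma\setminus z$. On $M$ we have $\omega+\frac\lambda2[\Delta]=dd^c(\hat u+f)$, with $f=0$ near $\partial C$. Make $C$ transverse to $\Delta$. Stokes' theorem gives
$$\int_C\omega+\tfrac\lambda2\,\Delta\cdot C=\int_{\partial C}d^c\hat u=\int_{P_c}\sigma .$$

Take a nowhere zero holomorphic vector field $v$ on the open surface $\Sigma\setminus z$. The section $(v\wedge\dots\wedge v)^{\otimes2}$, with one copy of $v$ on each factor, pushes forward to a section of $(\det TM)^{\otimes2}$. Its divisor is $\Delta$, because the Jacobian of the quotient map is locally a Vandermonde determinant. Along $\partial C$, the squared determinant of the tangent planes of the tori winds $2e(P_c)$ times relative to this section. Hence $\mu(C)=\Delta\cdot C+2e(P_c)$, and (4) follows.

A cylinder swept out by a Lagrangian isotopy has $\mu=0$. This proves (d).

## 7. The torus determines the handlebody

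We prove the "only if" part of Theorem A(a). This part needs no upper bound on $\lambda$. We use the following result, with $\mathbb K$ the Novikov field over $\mathbb F_2$ in the variable $T$.

**Theorem** [AL, Theorem 1.1]. Let $Y$ be a closed oriented 3-manifold and $w\in H^2(Y;\mathbb R)$. Let $\mathbb K_w$ denote $\mathbb K$ with $c\in H_2(Y)$ acting by $T^{w(c)}$. The twisted group $\widehat{HF}(Y;\mathbb K_w)$ vanishes if and only if $Y$ contains a 2-sphere on which $w$ is nonzero.

Suppose that $T_\alpha$ and $T_\beta$ are $\omega$-Lagrangian isotopic in $M$. Then $\alpha$ and $\beta$ span the same lattice $\Lambda$. The 3-manifold $Y$ with Heegaard diagram $(\Sigma,\alpha,\beta)$ therefore has $H_2(Y)\cong\Lambda\cong\mathbb Z^g$.

**Step 1: a convenient form.** Isotope $\beta$ in $\Sigma\setminus z$ to $\beta'$, transverse to $\alpha$, so that the diagram is weakly admissible for all $\mathrm{Spin}^c$ structures. There is then an area form $\sigma$ of area 1 with $\int_{P_c}\sigma=0$ for all $c$, where $P_c$ now refers to $(\alpha,\beta')$ [OS, §§4.2 and 5].

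The map $c\mapsto P_c$ is injective, and the $P_c$ miss $z$. So we can choose a 2-form $\sigma_1$ with total integral $2g-1$ and $\int_{P_c}\sigma_1=-e(P_c)$ for all $c$. For small $|\epsilon|$, Lemma 2 gives a $(\sigma+\epsilon\sigma_1)$-standard form $\omega_\epsilon\in a_\epsilon$ for $(\alpha,\beta')$. By (4), every cylinder $C$ in $M$ between the two tori satisfies
$$\int_C\omega_\epsilon=-\tfrac\epsilon2\,\mu(C).\tag{5}$$

**Step 2: transferring the isotopy.** Write a Kähler form in the class $\eta$ as $[X_z]+dd^c\varphi$, so that $\varphi$ is a psh exhaustion of $M$. Let $k$ be a smooth convex nondecreasing function, constant on a sufficiently long initial ray and equal to the identity near $+\infty$. Then $dd^c(k\circ\varphi)$ extends to a smooth semipositive form $\kappa\in\eta$ on $X$ that vanishes near the given isotopy.

The forms $(\omega+s\kappa)/(1+s)$, for $s\geq0$, show that this isotopy is a straight $a_\epsilon$-path with $\epsilon=\lambda/(1+s)$. Take $s$ large. By Lemma 6, the isotopy from $\beta$ to $\beta'$ is then an $a_\epsilon$-path too.

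Proposition 5 now gives an $\omega_\epsilon$-Lagrangian isotopy in $M$ from $T_\alpha$ to $T_{\beta'}$. Its flux is zero by (5). By §6, these tori are related by a Hamiltonian isotopy compactly supported in $M$.

**Step 3: Floer homology.** A nonzero class $w\in H^2(Y;\mathbb R)$ defines a nontrivial rank-one local system $\mathcal E$ on $T_\alpha$, with holonomy $c\mapsto T^{w(c)}$. By definition, $\widehat{HF}(Y;\mathbb K_w)$ is the Floer homology of $(T_\alpha,\mathcal E)$ and $T_{\beta'}$, counting strips that have intersection number zero with $X_z$.

The usual invariance argument [Fl, O] applies to Hamiltonians compactly supported in $M$, using almost complex structures equal to $J$ near $X_z$. There are two points to check.

- *Energy bounds.* By (5), the ends and index of a strip, or of a continuation solution, bound its energy. So all counts are finite.
- *No bubbling.* The class $\theta$ vanishes on spheres, and the tori are $\pi_1$-injective in $X$. So the area of a sphere or disc bubble equals its intersection number with $X_z$, which is therefore positive. Strips meet $X_z$ nonnegatively, and the total intersection number is zero. Hence no bubbles occur.

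Consequently
$$\widehat{HF}(Y;\mathbb K_w)\cong HF\big((T_\alpha,\mathcal E),T_\alpha\big)\cong H_*(T_\alpha;\mathcal E)=0.$$
The middle isomorphism is Floer's, since $\omega_\epsilon$ vanishes on $\pi_2(M,T_\alpha)$.

**Step 4: topology.** Since $w\neq0$ was arbitrary, the theorem of [AL] shows that spheres span $H_2(Y;\mathbb R)\cong\mathbb R^g$. Irreducible summands of $Y$ have $\pi_2=0$, so spheres project to zero in their homology. Hence the prime decomposition of $Y$ has $g$ summands $S^1\times S^2$, and $\pi_1Y$ surjects onto the free group $F_g$.

The fundamental group of each of the two handlebodies is $F_g$, and it surjects onto $\pi_1Y$. Since $F_g$ is Hopfian, both surjections are isomorphisms. So the maps from $\pi_1\Sigma$ to the two handlebody groups have the same kernel. By Dehn's lemma, each cut system bounds discs in the handlebody of the other. This completes the proof of Theorem A. ∎

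## 8. Proof of Theorem B

In this section $M=\mathrm{Sym}^n(\Sigma\setminus Z)$. Flux can no longer be corrected by closed forms on $X$ alone, so we use Liouville flows.

**Necessity.** Choose weights $m_z>0$, for $z\in Z$, whose sum over each component of $\Sigma\setminus\alpha$ is the area of that component. Solve $dd^cu=\sigma-\sum m_z\delta_z$. Put $E=\sum m_z[X_z]$ and $\varphi=\hat u+f$, where $\omega=\hat\sigma+dd^cf$. Then $\omega=E+dd^c\varphi$.

The integral of $d^cu$ over the boundary of each component of $\Sigma\setminus\alpha$ is zero. These boundaries generate the relations among the $\alpha_i$ in $H_1(\Sigma)$. So there is a harmonic 1-form $\xi$ on $\Sigma$ such that $d^cu+\xi$ has period zero on every $\alpha_i$. Hence
$$\vartheta=d^c\varphi+\hat\xi$$
is a primitive of $\omega$ on $M$ that is exact on $T_\alpha$.

Each $\beta_i$ is homologous in $\Sigma\setminus Z$ to a combination of the $\alpha_k$. By Stokes' theorem, the area condition therefore holds if and only if $\vartheta$ is exact on $T_\beta$. Hamiltonian isotopies preserve exactness, so the condition is necessary.

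**A path of primitives.** Now assume the area condition. Lemma 2 and Propositions 3 and 4(1) give a smooth path $L_t\subset M$ from $T_\alpha$ to $T_\beta$, constant near its ends, with each $L_t$ Lagrangian for some Kähler form in $\eta$.

Let $\mathcal P$ be the convex set of forms $\vartheta+\zeta$, where $\zeta$ is a smooth 1-form on $X$ and $\omega+d\zeta$ tames $J$. We claim that for each $L=L_t$, some member of $\mathcal P$ is exact on $L$.

Let $\omega'=E+dd^c\varphi'$ be a Kähler form vanishing on $L$. The restriction $H^1(M;\mathbb R)\to H^1(L;\mathbb R)$ is onto, since the $\alpha_i$ are independent in $H_1(\Sigma\setminus Z)$. Every class in $H^1(\Sigma\setminus Z;\mathbb R)$ is represented by a form $d^cv+\xi'$, where $dd^cv=\sum c_z\delta_z$ and $\xi'$ is harmonic on $\Sigma$. So we can choose $v$ and $\xi'$ making $d^c(\varphi'+\hat v)+\hat\xi'$ exact on $L$. For small $\epsilon>0$,
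$$E+\epsilon\,dd^c(\varphi'+\hat v)=\epsilon\omega'+\sum_z\big((1-\epsilon)m_z+\epsilon c_z\big)[X_z]\ \ge\ \epsilon\omega'.$$
Lemma 1 gives a Kähler form $E+dd^c\varphi''$ with $\varphi''=\epsilon(\varphi'+\hat v)$ near $L$. The function $\varphi''-\varphi$ is smooth on $X$, because its $dd^c$ is smooth. So $d^c\varphi''+\epsilon\hat\xi'$ belongs to $\mathcal P$, and it is exact on $L$. This proves the claim.

Transport these forms by small compactly supported isotopies of $M$, and patch them with a partition of unity in $t$. This gives a smooth family $\vartheta_t\in\mathcal P$, exact on $L_t$, with $\vartheta_0=\vartheta_1=\vartheta$.

**An exact isotopy.** Put $\Omega_t=d\vartheta_t$, and define vector fields on $M$ by
$$\iota_{V_t}\Omega_t=\vartheta_t,\qquad\iota_{Y_t}\Omega_t=-\dot\vartheta_t.$$
We take norms in a fixed metric on $X$. The field $Y_t$ is bounded.

The divisors $X_z$ cross normally, and $\varphi$ tends logarithmically to $+\infty$ along each of them. So $\varphi$ is an exhaustion of $M$, and near $E$ both $|d\varphi|$ and $|V_t|$ tend to infinity and are comparable. Taming gives constants $c,C>0$ with
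$$c|V_t|^2\le\Omega_t(V_t,JV_t)=\vartheta_t(JV_t)\le d\varphi(V_t)+C|V_t|.$$
Hence $d\varphi(Y_t-V_t)<0$ outside a compact subset of $M$. The forward flow $\Phi_{t\to1}$ of $Y_t-V_t$, from time $t$ to time 1, is therefore defined on all of $M$. By Cartan's formula,
$$\Phi_{t\to1}^*\vartheta=e^{t-1}\vartheta_t+\text{an exact form}.$$
So $\Phi_{t\to1}(L_t)$ is a path of $\vartheta$-exact Lagrangians from $\Phi_{0\to1}(T_\alpha)$ to $T_\beta$.

Apply the same flow construction to the loops $(1-r)\vartheta+r\vartheta_t$ in $\mathcal P$, for $r\in[0,1]$. The images of $T_\alpha$ under the resulting time-one maps form a path of $\vartheta$-exact Lagrangians. It joins $\Phi_{0\to1}(T_\alpha)$ to the image of $T_\alpha$ under the time-one flow of $-V_0$. That flow joins this last torus to $T_\alpha$, again through exact Lagrangians.

We have joined $T_\alpha$ to $T_\beta$ through compact $\vartheta$-exact Lagrangians in $M$. Such a path has zero flux at all times, so it is induced by a Hamiltonian compactly supported in $M$. ∎
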